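# When is R[[t]] factorial? A criterion in all dimensions and the Danilov–Lipman localization problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the Noetherian UFDs $R$ for which $R[[t]]$ is a UFD, in every dimension, when $R$ is an arbitrary $\mathbb Q$-algebra or an excellent ring of any characteristic. We settle the localization problem of Danilov and Lipman: the answer is positive for these two classes and negative in general. We also show that Danilov's conjecture on strictly henselian UFDs is true for excellent rings and false in general.

## 1. Introduction

All rings are commutative and Noetherian. A *G-ring* is a ring whose local rings have geometrically regular formal fibres. Excellent rings are G-rings.

Krull [Kr] asked whether $R[[t]]$ is a UFD whenever $R$ is, and Samuel [S] showed that it need not be. Following Danilov, a normal domain $R$ has *discrete divisor class group* (DCG) if the injection $\operatorname{Cl}(R)\to\operatorname{Cl}(R[[t]])$ is onto. Thus $R[[t]]$ is a UFD exactly when $R$ is a UFD with DCG. We consider three problems.

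1. Which normal domains have DCG?
2. Does DCG pass to localizations? (Danilov [D2]; Lipman [L4, footnote 2].)
3. If $A$ is a strictly henselian local UFD, is $A[[t]]$ a UFD? (Danilov's conjecture [D1, p. 131]; see also [Po, §4.1].)

### Previous results

Danilov [D2] solved Problems 1 and 2 for excellent $\mathbb Q$-algebras. Extending work of Samuel and Danilov, Lipman [L4] proved that $R$ has DCG if its local rings of depth two do. The link with rational surface singularities is due to Danilov and Lipman [D2, L2].

The latest work is by Paran [Pa]. He treats UFDs of dimension at most three that contain $\mathbb Q$ or are excellent, and $\mathbb Q$-UFDs whose completions at maximal ideals satisfy $(S_2)$. He leaves dimension four open and lists Problems 2 and 3 as open. His height-two condition needs an amendment for non-excellent rings; see Remark 6.1.

Problem 3 was answered positively under restrictions by Danilov [D1, D3], and for complete rings with algebraically closed residue field by Lipman and Boutot [L1]. See also [B] for rings containing a field.

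### New results

Let $\mathfrak p$ be a prime of height at least two in a normal domain $R$. Let $\ell$ be its residue characteristic and $U$ the punctured spectrum of $R_{\mathfrak p}$. Call $\mathfrak p$ **good** if one of the following holds.

- **(a)** $\operatorname{ht}\mathfrak p=2$, the completion $\widehat{R_{\mathfrak p}}$ is normal, and it has a rational singularity: $H^1(X,\mathcal O_X)=0$ for a resolution $X$.
- **(b)** $\operatorname{ht}\mathfrak p\ge3$, $\ell=0$, and $\operatorname{depth}R_{\mathfrak p}\ge3$.
- **(c)** $\operatorname{ht}\mathfrak p\ge3$, $\ell>0$, the module $H^1(U,\mathcal O)=H^2_{\mathfrak p}(R_{\mathfrak p})$ has finite length, and $H^1(U,W_n\mathcal O)\to H^1(U,\mathcal O)$ is zero for some $n$. Here $W_n$ denotes $\ell$-typical Witt vectors.

**Theorem A.** *Let $R$ be a normal domain.*

1. *If every prime of height at least two is good, then $R$ has DCG.*
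2. *Suppose that $R$ has DCG and $\operatorname{ht}\mathfrak p\ge2$. If $\mathfrak p$ is maximal, or $\mathbb Q\subset R_{\mathfrak p}$, or $R_{\mathfrak p}$ is a G-ring, then $\mathfrak p$ is good.*

*Hence, if $R$ contains $\mathbb Q$ or is a G-ring, then $R$ has DCG if and only if all its primes of height at least two are good. For these rings DCG passes to every localization.*

**Corollary B.** *Let $R$ be any Noetherian UFD containing $\mathbb Q$. Then $R[[t]]$ is a UFD if and only if $R$ satisfies $(S_3)$ and $\widehat{R_{\mathfrak p}}$ is a normal rational singularity for every prime $\mathfrak p$ of height two.*

**Theorem C.** *There are a three-dimensional Cohen–Macaulay local UFD $R$ of characteristic $2$, a nonzero element $\pi$, and a prime $\mathfrak p$ such that $R[[t]]$ is a UFD, but $R[1/\pi][[t]]$ and $R_{\mathfrak p}[[t]]$ are not.*

So Problem 2 has a negative answer. In particular, for arbitrary Noetherian rings DCG cannot be characterized by imposing a condition on each local ring.

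**Theorem D.** *Let $A$ be a strictly henselian local UFD. If $A$ is a G-ring, then $A[[t]]$ is a UFD. Without the G-ring hypothesis this fails in dimension two.*

The positive statement includes mixed characteristic with imperfect residue field.

### Method

Our use of completions echoes an idea of Elliott [E, Lemmas 3.4 and 4.1]. He factors $f\in R[[t]]$, for a PID $R$, by completing $R$ along the constant term of $f$. Weierstrass preparation applies over the completion, and a recursion on coefficients brings the factors back to $R[[t]]$.

We work with a divisorial ideal $M$ and the ideal of constant terms of $MM^{-1}$. At a maximal ideal, the return from the completion is automatic (Lemma 2.3). At other primes it creates denominators, and the question is whether their growth can be kept exponential. Our main tool, Theorem 4.1, shows that it can in characteristic zero, without excellence. In §6, Weierstrass preparation shows that this can fail in characteristic $2$.

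## 2. Formal line bundles

This section uses the method of Grothendieck [SGA2] and Danilov [D2].

Let $X$ be a separated Noetherian scheme with $\Gamma(X,\mathcal O)=A$. Put $X_n=X\otimes_A A[t]/(t^{n+1})$ and $\Lambda_n=1+t\mathcal O_{X_n}$. A *formal line bundle* is a compatible system $L=(L_n)$ of line bundles on the $X_n$ with $L_0=\mathcal O_X$.

The maps $\Gamma(\Lambda_{n+1})\to\Gamma(\Lambda_n)$ are onto. So the isomorphism classes form the group $P(X)=\varprojlim H^1(X,\Lambda_n)$, and there are exact sequences
$$0\to H^1(X,\mathcal O)\to H^1(X,\Lambda_{n+1})\to H^1(X,\Lambda_n)\to H^2(X,\mathcal O).\tag{1}$$
Let $I_n(L)$ be the image of $\Gamma(L_n)$ in $A$. Call $L$ **stable** if this descending chain of ideals is eventually constant.

If $X\to\operatorname{Spec}A$ is an isomorphism outside $V(\mathfrak a)$, then each $I_n(L)$ contains a power of $\mathfrak a$, as one sees by inverting elements of $\mathfrak a$. If $\mathfrak a$ is maximal, it follows that $L$ is stable exactly when one power of $\mathfrak a$ lies in every $I_n(L)$.

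**Lemma 2.1.** *Let $(G_n)_{n\ge0}$ be an inverse system of abelian groups with compatible exact sequences $0\to G_{n-1}\xrightarrow{V}G_n\to G_0$. Suppose that the image of $G_n$ in $G_0$ equals $I$ for all $n\ge c$. Then $G=\varprojlim G_n$ satisfies $G/VG=I$ and $\bigcap V^nG=0$.*

*Proof.* The kernel of $G\to G_0$ is $VG$, and $V^{n+1}G$ maps to zero in $G_n$. For surjectivity onto $I$, it suffices to show that each $s\in G_{n+c}$ agrees in $G_n$ with an element of $G_{n+c+1}$.

Choose $s'\in G_{n+c+1}$ with the same image as $s$ in $G_0$. This settles $n=0$. For $n>0$, write $s-s'=Vs_1$ in $G_{n+c}$. By induction, $s_1$ agrees in $G_{n-1}$ with some $s_1'\in G_{n+c}$. Take $s'+Vs_1'$. ∎

**Lemma 2.2.** *If $H^1(X,\mathcal O)$ is a finite $A$-module, then every $L$ is stable.*

*Proof.* The obstruction maps $\delta_n:\Gamma(L_n)\to H^1(X,\mathcal O)$ for lifting to $L_{n+1}$ satisfy $\delta_n(ts)=\delta_{n-1}(s)$. Their images therefore increase and stabilize. For large $n$ and $s\in\Gamma(L_n)$, there is thus an $s'$ with $\delta_n(s-ts')=0$. Hence $I_n=I_{n+1}$. ∎

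**Lemma 2.3** (compare [Pa, Lemma 3.2]). *Let $\mathfrak m\subset A$ be a maximal ideal with $\operatorname{depth}A_{\mathfrak m}\ge2$. Put $U=\operatorname{Spec}A\setminus\{\mathfrak m\}$ and $C=\widehat{A_{\mathfrak m}}$. Then $P(U)\to P(U_C)$ is bijective, and $L$ is stable if and only if $L_C$ is.*

*Proof.* For $i\ge1$, the group $H^i(U,\mathcal O)=H^{i+1}_{\mathfrak m}(A)$ is unchanged by completion. Bijectivity follows from (1) and the five lemma. Flat base change gives $I_n(L_C)=I_n(L)C$. Finally, the ideals containing a power of $\mathfrak m$ in $A$ and in $C$ correspond bijectively. ∎

Now let $R$ be a normal domain and $B=R[[t]]$. Let $U$ be an open set, with complement of codimension at least two, in the spectrum of $R$ or of a localization of $R$.

Call a finite $B$-module $M$ *$U$-admissible* if it is free of rank one at $(\mathfrak q,t)$ for every $\mathfrak q\in U$, and $M/tM$ is trivial on $U$. Its pullbacks to the $U_n$ then form a formal line bundle $\widehat M$.

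**Lemma 2.4.**

1. *If $R$ has DCG and $M$ is $U$-admissible, then $\widehat M$ is trivial.*

*Suppose in addition that $U$ is open in $\operatorname{Spec}R$, with complement of codimension at least two there.*

2. *Every stable $L$ on $U$ is $\widehat M$ for some $U$-admissible divisorial ideal $M$.*
3. *If $M$ is a $U$-admissible divisorial ideal and $\widehat M$ is trivial, then $M$ is principal.*

*Proof.* (1) By DCG, $M^{**}\cong J\otimes_RB$ for a divisorial ideal $J$ of $R$. Since $M=M^{**}$ at the points in question, $\widehat M_n$ is the pullback of $\widehat M_0=\mathcal O_U$.

(2) Put $M=\varprojlim\Gamma(L_n)$. By Lemma 2.1, $M$ is $t$-adically separated and $M/tM=I_n(L)$ for large $n$. So $M$ is finite over $B$. Since $t$ is $M$-regular and $I_n(L)|_U=\mathcal O_U$, the module $M$ is $U$-admissible. The natural maps $\widehat M_n\to L_n$ are onto, hence are isomorphisms. Now replace $M$ by $M^{**}$.

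(3) A trivialization and its dual give $B$-linear maps from $M$ and $M^{-1}$ to $\varprojlim\Gamma(U_n,\mathcal O)=B$. These maps respect the pairing $M\times M^{-1}\to B$. They are therefore multiplication by $c$ and $c^{-1}$ for some $c\in\operatorname{Frac}B$. Thus $cM\subset B$ and $c^{-1}\in(M^{-1})^{-1}=M$, so $M=c^{-1}B$. ∎

## 3. The local criterion

**Proposition 3.1.** *Let $(A,\mathfrak m)$ be a normal local domain of dimension at least two, with punctured spectrum $U$. Then $\mathfrak m$ is good if and only if every stable formal line bundle on $U$ is trivial.*

*Proof.* Put $H=H^1(U,\mathcal O)=H^2_{\mathfrak m}(A)$.

**Case 1: $H$ has finite length.** Then $\dim A\ge3$, and every $L$ is stable by Lemma 2.2. We must decide when $P(U)=0$.

In residue characteristic zero, the logarithm gives $P(U)\cong\prod_{n\ge1}H$. This vanishes exactly when (b) holds.

In residue characteristic $\ell>0$, the Artin–Hasse decomposition of big Witt vectors gives
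$$P(U)\cong\prod_{\ell\nmid i}\ \varprojlim_nH^1(U,W_n\mathcal O).$$
The images of the groups $H^1(U,W_n\mathcal O)$ in $H$ are $A$-submodules, by multiplication with Teichmüller representatives. So they stabilize. Apply Lemma 2.1 to $G_n=H^1(U,W_{n+1}\mathcal O)$ and the Verschiebung, which is injective on these groups because $W_{n+1}(A)\to A$ is onto. It shows that $P(U)=0$ exactly when (c) holds.

From now on $H$ has infinite length, so $\mathfrak m$ is good exactly when (a) holds. By Lemma 2.3 we may work over $C=\widehat A$, and we now write $U$ for its punctured spectrum. Since $\operatorname{depth}C\ge2$, every associated prime $\mathfrak r$ of $C$ has $\dim C/\mathfrak r\ge2$.

**Case 2: there is a prime $\mathfrak q$ with $\dim C/\mathfrak q=\operatorname{depth}C_{\mathfrak q}=1$ such that $C_{\mathfrak q}$ is not a DVR.** Then $C$ is not normal, and we must construct a nontrivial stable bundle. The construction is related to [Pa, Proposition 3.4].

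Choose nonzerodivisors $y\in\mathfrak q$ and $x\in\mathfrak m\setminus\mathfrak q$. Since $\mathfrak q$ is associated to $C/yC$, there is $w\in y^{-1}C$ with $(C:_Cw)=\mathfrak q$. We have $w\mathfrak q\subset\mathfrak q$, for otherwise $\mathfrak qC_{\mathfrak q}$ would be invertible. So $C'=C[w]$ is finite over $C$ and has $\mathfrak q$ as an ideal. In particular, elements of $C'$ are regular on $U'=\operatorname{Spec}C\setminus V(\mathfrak q)$.

Put $\xi=x^k$ with $k\ge1$. On the cover $U=D(x)\cup U'$, define $L$ by the transition function $1-tw/\xi$. A section is a series $g$ on $U'$ such that $(1-tw/\xi)g$ extends to $D(x)$.

Every $g\in\mathfrak q$ is a section. Reversing a monic equation of degree $d$ for $w$ gives $\theta\in C'[Z]$, of degree less than $d$, with $\theta(0)=1$ and $(1-wZ)\theta\in C[Z]$. Hence $\xi^d\theta(t/\xi)$ is also a section. Every $I_n(L)$ thus contains the $\mathfrak m$-primary ideal $\mathfrak q+(\xi^d)$, and $L$ is stable.

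Suppose that $L_1$ is trivial for every $k$. Then $w/x^k\in C[1/x]+\Gamma(U',\mathcal O)$ for every $k$. Consequently the class $\bar w/x^k\in(C'/C)[1/x]$ lies in the image of $\Gamma(U,\widetilde{C'})$. That module is finite, since multiplication by $y$ embeds it in $\Gamma(U,\mathcal O)=C$. It follows that $C[1/x]\bar w\cong(C/\mathfrak q)[1/x]$ is finite over $C$, which is false. So $L$ is nontrivial for some $k$.

**Case 3: there is no such $\mathfrak q$.** We first show that $C$ is normal of dimension two.

As $H$ has infinite length, Grothendieck's finiteness theorem [SGA2, VIII.2.3] gives a prime $\mathfrak q\ne\mathfrak m$ with $\operatorname{depth}C_{\mathfrak q}+\dim C/\mathfrak q\le2$. Either $\mathfrak q$ is associated and $\dim C/\mathfrak q=2$, or $C_{\mathfrak q}$ is a DVR and $\dim C/\mathfrak q=1$. Since $C$ is catenary, both cases give an associated prime $\mathfrak r$ with $\dim C/\mathfrak r=2$.

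If $\mathfrak r\subsetneq\mathfrak q'\subsetneq\mathfrak m$, then $1\le\operatorname{depth}C_{\mathfrak q'}\le\operatorname{ht}(\mathfrak q'/\mathfrak r)=1$. So $C_{\mathfrak q'}$ is a DVR. Thus $V(\mathfrak r)\cap U$ is an irreducible component of $U$ that meets no other. But $U$ is connected, because $\Gamma(U,\mathcal O)=C$ is local. Hence $U$ is regular of dimension one, and $C$ is normal by Serre's criterion.

By Lipman [L3] there is a resolution $X\to\operatorname{Spec}C$, and $H^1(X,\mathcal O)\to H^1(U,\mathcal O)$ is injective [L3, Theorem 2.4]. Also $H^2(X,\mathcal O)=0$, since the fibres have dimension at most one.

If $H^1(X,\mathcal O)\ne0$, then (1) gives $L\in P(X)$ with $L_1|_U$ nontrivial. By Lemma 2.2, one power of $\mathfrak m$ lies in every $I_n(L)\subset I_n(L|_U)$. So $L|_U$ is stable and nontrivial.

If $H^1(X,\mathcal O)=0$, then $P(X)=0$. Let $L=\widehat M$ be stable on $U$, using Lemma 2.4(2). The scheme $X\otimes_CC[[t]]$ is regular, because it is regular along $t=0$, where all its closed points lie. The reflexive hull of the pullback of $M$ is therefore a line bundle. It gives line bundles $\mathcal L_n$ on $X_n$ extending $L_n$. The system $(\mathcal L_n\otimes\mathcal L_0^{-1})\in P(X)$ restricts to $L$, so $L$ is trivial. ∎

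## 4. Approximation with exponential denominators

In this section $R$ is a domain, $A=\Sigma^{-1}R$ is a localization, $B=A[[t]]$, and $\mathbb B=B[1/t]$. Call $y\in B$ **Eisenstein** if $s\,y(st)\in R[[t]]$ for some $s\in\Sigma$. Any multiple of $s$ in $\Sigma$ then works too. The Eisenstein series form an $A[t]$-subalgebra of $B$.

**Theorem 4.1.** *Let $Y\subset\mathbb A^a_A$ be a closed subscheme and let $\hat y\in Y(B)$. Assume one of the following.*

- *(i) $A$ is a G-ring.*
- *(ii) $\mathbb Q\subset A$, and $\hat y$ maps the complement of a finite set of closed points of $\operatorname{Spec}\mathbb B$ into the smooth locus of $Y/A$.*

*Then for every $N$ there is $y\in Y(B)$ with Eisenstein coordinates and $y\equiv\hat y\pmod{t^N}$.*

The proof of (ii) combines Kuranishi's method, the $T^1$-lifting argument of Ran and Kawamata [Ka], and an analogue of deflation in Newton's method [LVZ].

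*Proof.* Let $\Phi$ be a system of $b$ polynomials in $a$ unknowns over $A[t]$. Call a zero $\hat y\in B^a$ *liftable* if there is $e\ge0$ with the following property:

> If $n\ge1$, $y\equiv\hat y\pmod{t^{2e+1}}$ and $\Phi(y)\equiv0\pmod{t^{n+e}}$, then $y$ is congruent modulo $t^n$ to a zero of $\Phi$.

**Step 1: a liftable zero has Eisenstein approximations.** Enlarge $N$ so that $N\ge2e+2$. After translating the unknowns by polynomials in $t$, assume $\hat y\in t^NB^a$. The Jacobian of $\Phi$ at $0$, taken modulo $t^{e+1}$, is an $A$-linear map
$$\bar J:A^{a(e+1)}\to A^{b(e+1)}.$$
The $R$-module $R^{b(e+1)}\cap\operatorname{im}\bar J$ is finite. Choose $s\in\Sigma$ so that each of its elements has a preimage in $s^{-1}R^{a(e+1)}$, and so that $s\Phi$ has coefficients in $R[t]$.

We construct vectors $y_i\in s^{-2(i-e-1)}R^a$ for $i\ge N$, such that each truncation $y_{<n}=\sum_{N\le i<n}y_it^i$ is congruent modulo $t^n$ to a zero of $\Phi$. This holds for $n=N$.

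Given $y_{<n}$, the congruence
$$\Phi(y_{<n}+t^nz)\equiv0\pmod{t^{n+e+1}}$$
has a solution. It is equivalent to $\bar Jz=-\rho$, where $\rho$ lists the coefficients of $t^n,\dots,t^{n+e}$ in $\Phi(y_{<n})$.

Each term of $\rho$ is a coefficient of $\Phi$ times a product of entries of $y_{i_1},\dots,y_{i_k}$, where $i_j<n$ and $\sum i_j\le n+e$. Such a product lies in $s^{-2(n-e-2)}R$. This is clear for $k\le1$. For $k\ge2$ it follows from
$$\sum_j2(i_j-e-1)\le2(n+e)-4(e+1)=2(n-e-2).$$
So $s^{2(n-e-2)+1}\rho$ has entries in $R$, and we can choose $z$ with coefficients in $s^{-2(n-e-1)}R$. Put $y_n=z(0)$. Liftability shows that $y_{<n+1}$ is congruent modulo $t^{n+1}$ to a zero. The limit $\sum y_it^i$ is the required Eisenstein zero.

**Step 2: case (i).** The ring $A[t]$ is a G-ring, so $A[t]\to B$ is regular. By Popescu's theorem [Pop], $B$ is a filtered colimit of smooth $A[t]$-algebras. Thus $\hat y$ factors through a smooth affine $A[t]$-scheme mapping to $Y$. Points of a smooth scheme are liftable with $e=0$. Apply Step 1 there and map the result to $Y$.

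Assume now that $\mathbb Q\subset A$. Put $J=d\Phi_{\hat y}:\mathbb B^a\to\mathbb B^b$ and $T=\ker J$. Call $\hat y$ *unobstructed* if, for every $v\in T$ and $m\ge1$, the point $\hat y+uv$ modulo $u^2$ extends to a zero over $\mathbb B[u]/(u^{m+1})$.

**Step 3: an unobstructed zero is liftable.** A finite $t$-torsion-free $B$-module $E$ is isomorphic to $(E/tE)[[t]]$ as a $\mathbb Q[[t]]$-module. Hence every surjection onto $E$ from a finite $B$-module has a $\mathbb Q[[t]]$-linear section.

Apply this to $B^a\to JB^a$ and to $B^b\to B^b/(B^b\cap J\mathbb B^a)$. After inverting $t$, we obtain a section of $J$ over its image and a projection onto that image. Choose $e$ with $B^b\cap J\mathbb B^a\subset t^{-e}JB^a$. The composite of the two maps is a $\mathbb Q((t))$-linear map $h:\mathbb B^b\to\mathbb B^a$ satisfying
$$JhJ=J,\qquad h(B^b)\subset t^{-e}B^a.$$

Write $\Phi(\hat y+w)=Jw+Q(w)$, where $Q$ has only terms of degree at least two. Put $F(w)=w+hQ(w)$. Then
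$$JF(w)=Jh\,\Phi(\hat y+w).\tag{2}$$
On $\mathcal D=t^{e+1}B^a$, the map $hQ$ is a strict $t$-adic contraction. So $F$ is an isometric bijection of $\mathcal D$.

Formal inversion of $F$ gives a series $G=\sum_{m\ge1}G_m$, where $G_m$ is the diagonal of a $\mathbb Q$-multilinear map of degree $m$ on $\mathbb B^a$. The recursion $G(v)=v-hQ(G(v))$ shows by induction that $G_m(\mathcal D)\subset t^{e+m}B^a$. Thus $G$ converges on $\mathcal D$ to $F^{-1}$.

Expand $\Phi(\hat y+G(v))=\sum_{m\ge1}\kappa_m(v)$ into homogeneous terms. We show by induction that each $\kappa_m$ vanishes on $T$. Given $v\in T$, choose $w(u)\equiv uv\pmod{u^2}$ with $\Phi(\hat y+w(u))\equiv0\pmod{u^{m+1}}$. Extend all multilinear maps over $\mathbb Q[u]/(u^{m+1})$.

By (2), $v(u)=F(w(u))$ has its coefficients in $T$, and $v(u)\equiv uv\pmod{u^2}$. For $j<m$, the map $\kappa_j$ vanishes on $T$, and so does its polarization. Therefore
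$$0\equiv\Phi\bigl(\hat y+G(v(u))\bigr)\equiv u^m\kappa_m(v)\pmod{u^{m+1}}.$$
This completes the induction. Hence $\hat y+G(v)$ is a zero of $\Phi$ for every $v\in T\cap\mathcal D$.

Now let $w\in t^{2e+1}B^a$ satisfy $\Phi(\hat y+w)\equiv0\pmod{t^{n+e}}$. The vector
$$v=w-hJw=F(w)-h\Phi(\hat y+w)$$
lies in $T\cap\mathcal D$ and is congruent to $F(w)$ modulo $t^n$. So the zero $\hat y+G(v)$ is congruent to $\hat y+w$ modulo $t^n$.

**Step 4: in case (ii), adding unknowns makes the zero unobstructed.** Let $\Phi$ be equations for $Y$ over $A$. Let $\Theta\subset T$ be the $\mathbb B$-submodule generated by the values at $\hat y$ of the global vector fields of $Y/A$. The finite module $T/\Theta$ vanishes at primes that map into the smooth locus. So it has finite length.

Choose generators $v_1,\dots,v_r\in B^a$ of $T$. Define $Y'$ by the equations
$$\Phi(y)=0,\qquad d\Phi_y(V_j)=0\quad(1\le j\le r).$$
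It has the point $\hat y'=(\hat y,v_1,\dots,v_r)$. Define $T'$ and $\Theta'$ at this point as before, and let $p:T'\to T$ be the projection.

A vector field $\eta$ on $Y$ lifts to the vector field $(\eta(y),d\eta_y(V_j))$ on $Y'$. Moreover, $\ker p=T^r$ is generated by the values of the vector fields $V_j\mapsto V_j+\varepsilon V_i$. Hence $\Theta\subset p(T')$ and $p^{-1}(\Theta)\subset\Theta'$. It follows that
$$\operatorname{length}(T'/\Theta')\le\operatorname{length}(p(T')/\Theta)\le\operatorname{length}(T/\Theta).$$
The second inequality is strict unless $p$ is onto.

Iterate the construction to get a tower of schemes $Y^{(k)}$ with points $\hat y^{(k)}$. There is $k_0$ such that $T^{(k+1)}\to T^{(k)}$ is onto for all $k\ge k_0$. We claim that these points are unobstructed. We use induction on $m$, for all $k\ge k_0$ at once. The case $m=1$ is trivial.

Write $\Phi$ for the equations of $Y^{(k)}$. Lift $v\in T^{(k)}$ to $T^{(k+1)}$. By induction, the lift extends to a point $(y(u),v_j(u))$ of $Y^{(k+1)}$ modulo $u^{m+1}$.

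Every solution $\zeta$ of $d\Phi_{y(u)}\zeta\equiv0\pmod{u^m}$ is a $\mathbb B[u]$-combination of the $v_j(u)$ modulo $u^m$. Indeed, its lowest coefficient lies in $T^{(k)}$, so we can subtract a combination and continue. This applies to $dy/du$. We obtain $\zeta=\sum c_j(u)v_j(u)$ with
$$\zeta\equiv dy/du\pmod{u^m},\qquad d\Phi_{y(u)}\zeta\equiv0\pmod{u^{m+1}}.$$
Put $\tilde y=\hat y^{(k)}+\int_0^u\zeta$. Then $\tilde y\equiv y(u)$ and $\frac d{du}\Phi(\tilde y)\equiv0$ modulo $u^{m+1}$. So $\Phi(\tilde y)\equiv0\pmod{u^{m+2}}$, which proves the claim.

Apply Steps 3 and 1 to $\hat y^{(k_0)}$, and project to $Y$. ∎

## 5. Proof of Theorem A

Put $B=R[[t]]$. For a divisorial ideal $M$ of $B$, let $\tau_0(M)\subset R$ be the ideal of constant terms of $MM^{-1}$. Then $M$ is free at $(\mathfrak q,t)$ exactly when $\mathfrak q\not\supset\tau_0(M)$. It is free there whenever $R_{\mathfrak q}$ is regular, because $B_{(\mathfrak q,t)}$ is then regular. So $V(\tau_0(M))$ has codimension at least two.

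**(1)** The reduction to local rings is a form of the Danilov–Samuel theorem [L4]. Suppose that the class of $M$ does not come from $\operatorname{Cl}(R)$. Outside $V(\tau_0(M))$, the line bundle $M/tM$ is given by a divisorial ideal $J$ of $R$. Replace $M$ by $\operatorname{Hom}_B(JB,M)$. Then $M$ is not principal, and $M/tM$ is trivial outside a closed set of codimension at least two. By normality, $M/tM$ is trivial on the whole complement of $V(\tau_0(M))$.

If $\tau_0(M)=R$, then $M/tM\cong R$, and $M$ is principal by Nakayama's lemma. So there is a prime $\mathfrak p$ minimal over $\tau_0(M)$. Let $U$ be the punctured spectrum of $A=R_{\mathfrak p}$.

The map $B\to A[[t]]$ is flat, being a localization followed by a completion. Hence $M'=M\otimes_BA[[t]]$ is a $U$-admissible divisorial ideal. It is not principal, since $\tau_0(M')=\tau_0(M)A\ne A$. By Lemma 2.4(3), $\widehat{M'}$ is nontrivial.

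The image of $M'$ in $\Gamma(U,\mathcal O)=A$ generates $\mathcal O_U$ and lies in every $I_n(\widehat{M'})$. So $\widehat{M'}$ is stable. By Proposition 3.1, $\mathfrak p$ is not good.

**(2)** Suppose that $\mathfrak p$ is not good. By Proposition 3.1 there is a nontrivial stable $L$ on the punctured spectrum $U$ of $A=R_{\mathfrak p}$.

If $\mathfrak p$ is maximal, apply Lemma 2.3 to both $A$ and $R$. We obtain a nontrivial stable bundle on $\operatorname{Spec}R\setminus\{\mathfrak p\}$. This contradicts Lemma 2.4(1) and (2).

In the other cases, write $L=\widehat M$ with $M$ a divisorial ideal of $A[[t]]$. Choose generators $f_i$ of $M$ and $g_j$ of $M^{-1}$. The matrix $Z=(g_jf_i)$ has image isomorphic to $M$. It is a point of the scheme $Y$ of matrices whose $2\times2$ minors vanish, and $Y$ is smooth over $A$ away from the zero matrix.

The entries of $Z$ generate $MM^{-1}$, and $A[[t]]/(MM^{-1},t)$ is Artinian. So $\dim A[[t]]/MM^{-1}\le1$, and this quotient becomes Artinian when $t$ is inverted. Thus Theorem 4.1 applies under either remaining hypothesis.

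Where some entry of a point of $Y$ is a unit, its image is a direct summand of rank one, compatible with base change. In particular, $L_n$ is the image of $Z$ on $U_n$. Choose $n$ with $L_n$ nontrivial. Theorem 4.1 gives $Z'\in Y(A[[t]])$ and $s\in R\setminus\mathfrak p$ such that $Z'\equiv Z\pmod{t^{n+1}}$ and $sZ'(st)$ has entries in $R[[t]]$.

The image of $sZ'(st)$ is a $U$-admissible $R[[t]]$-module. On $U_n$ it induces the pullback of $L_n$ under the automorphism $t\mapsto st$, which is nontrivial. This contradicts Lemma 2.4(1).

Goodness depends only on $R_{\mathfrak p}$. The last assertions of Theorem A and Corollary B follow. ∎

## 6. Proof of Theorem C

### The ring

Let $k=\mathbb F_2(a_i,b_i,c_i:i\ge0)$ be a rational function field. Let $k_0$ run through the finite extensions of $k^2$ in $k$, and put
$$S=\bigcup k_0[[\pi,x,y]],\qquad D=\bigcup k_0[[\pi]],\qquad K=D[1/\pi]\subset\Omega=k((\pi)).$$
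By Nagata [N, Appendix, (E3.1)], $S$ is a regular local ring with completion $\widehat S=k[[\pi,x,y]]$, and $D$ is a DVR. Since $S/(x,y)^n=D[x,y]/(x,y)^n$, the completion of $S_{(x,y)}$ is $K[[x,y]]$.

Define
$$\beta=\sum_{i\ge0}c_i\pi^i,\qquad\beta_n=\sum_{i\ge n^2}c_i\pi^{i-n^2},\qquad\psi=\beta y+\sum_{n\ge1}\bigl(\beta_nx^n+a_nx^n+b_ny^n\bigr).$$
Then $\beta\notin K$, $\beta^2\in D$, $\psi\in\widehat S\setminus S$, and $\psi^2\in S$. Put
$$R=S[\psi]\cong S[Z]/(Z^2-\psi^2),\qquad\mathfrak p=(x,y,\psi).$$
The ring $R$ is a Cohen–Macaulay local domain of dimension three. We have $R/\mathfrak p=D$ and $\widehat R\cong\widehat S[\varepsilon]/(\varepsilon^2)$.

**Step 1: $R$ is regular outside $V(\mathfrak p)$, hence normal.** Suppose that $R$ is singular at the prime over $\mathfrak r\in\operatorname{Spec}S$. Then $\psi^2$ is a square modulo $\mathfrak r^2S_{\mathfrak r}$. Clearing denominators gives
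$$h^2\psi^2-g^2=\sum_j r_jr_j',\qquad g\in S,\quad h\in S\setminus\mathfrak r,\quad r_j,r_j'\in\mathfrak r.$$
For large $n$, the elements $g,h,r_j,r_j'$ have coefficients in $k_0=k^2(a_i,b_i,c_i:i<n)$. This is a rational function field having $a_n^2$ and $b_n^2$ among its variables.

Apply the derivations $\partial/\partial(a_n^2)$ and $\partial/\partial(b_n^2)$ coefficientwise on $k_0[[\pi,x,y]]$. We get $h^2x^{2n}\in\mathfrak r$ and $h^2y^{2n}\in\mathfrak r$. So $\mathfrak r\supset(x,y)$.

**Step 2: $\mathfrak p$ is not good.** Put
$$\theta=\sum_{n\ge1}\pi^{-n^2}x^n,\qquad v=y+\theta.$$
Since $\beta_n-\pi^{-n^2}\beta\in K$, we have $\psi=\varphi+\beta v$ with $\varphi\in(x,y)K[[x,y]]$. Setting $z=Z-\varphi$ and $K'=K(\beta)$ gives
$$C:=\widehat{R_{\mathfrak p}}=K[[x,v,z]]/(z^2-\beta^2v^2)\cong K[[x]]+vK'[[x,v]].\tag{3}$$
This domain is not normal: its normalization is $K'[[x,v]]$.

The prime $\mathfrak p$ becomes maximal in both $R[1/\pi]$ and $R_{\mathfrak p}$. By Theorem A(2), neither ring has DCG.

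It remains to prove that every divisorial ideal $M$ of $B=R[[t]]$ is principal. Put $\tau=MM^{-1}$. The ring $C[[t]]$ is the completion of $B_{(\mathfrak p,t)}$. So $\mathcal M=M\otimes_BC[[t]]$ is reflexive of rank one, with non-free locus $V(\tau C[[t]])$. This locus lies in $V(v,z)$, because $C[[t]]$ is regular elsewhere by (3).

**Step 3: the non-free locus lies in $V(x,v,z)$.** The idea is that this locus is defined by convergent series, whereas $\theta$ diverges.

Let $\mathcal A=\Omega\{x,y,t\}$ be the ring of series that converge near the origin for the $\pi$-adic absolute value. Rings of convergent series are Noetherian, local and henselian, and their completions are the formal power series rings. By Weierstrass preparation, a quotient of $\mathcal A$ that has finite length modulo $x$ is finite over $\Omega\{x\}$. See [GR] for these facts.

Let $\mathfrak b$ be the set of squares of a finite generating set of $\tau$. Then
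$$\mathfrak b\subset S[[t]]\subset D[[x,y,t]]\subset\mathcal A.$$
Since $V(\tau_0(M))$ has codimension at least two, $C[[t]]/(\tau,t)$ has finite length. As $C[[t]]$ is a finite extension of $K[[x,y,t]]$, the ideal $(\mathfrak b,t)$ of $K[[x,y,t]]$ contains a power of $(x,y,t)$. The same then holds in $\Omega[[x,y,t]]$, and so in $\mathcal A$. Hence $\dim\mathcal A/(\mathfrak b)\le1$.

Suppose that a prime of $C[[t]]$ contains $\tau$ but not $x$. Contract it to $K[[x,y,t]]$, and choose a prime $\mathfrak Q$ of the faithfully flat extension $\Omega[[x,y,t]]$ over the contraction. Then $\mathfrak Q$ contains $\mathfrak b$ and $v=y+\theta$, but not $x$.

The local domain $\mathcal A/(\mathfrak Q\cap\mathcal A)$ has dimension at most one, and $x$ is nonzero in it. It is therefore finite over $\Omega\{x\}$. So $\mathfrak Q$ contains a monic polynomial $F(y)\in\Omega\{x\}[y]$. Consequently
$$F(\theta)\in\mathfrak Q\cap\Omega[[x]]=0.$$
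Thus some power $\theta^{2^j}$ is separably algebraic over $\operatorname{Frac}\Omega\{x\}$. A henselian discretely valued field is separably closed in its completion, so $\theta^{2^j}$ converges. But
$$\theta^{2^j}=\sum_{n\ge1}\pi^{-2^jn^2}x^{2^jn}$$
has radius of convergence zero. This contradiction proves Step 3.

**Step 4: $M$ is free at $(\mathfrak p,t)$.** Put $V=\operatorname{Spec}C[[t]]\setminus V(x,v,z)$. Let $\overline V$ be its inverse image in $\operatorname{Spec}K'[[x,v,t]]$. The conductor $(v,z)$ cuts out the spectra of
$$E=K[[x,t]][1/x]\quad\text{and}\quad E'=K'[[x,t]][1/x]$$
in $V$ and $\overline V$. The conductor square gives the Mayer–Vietoris sequence
$$\Gamma(\overline V,\mathcal O)^\times\times E^\times\to E'^\times\to\operatorname{Pic}V\to\operatorname{Pic}\overline V\times\operatorname{Pic}E.$$
The last term is zero, since regular local rings are UFDs. The first map is onto, since $E'^\times=x^{\mathbb Z}\cdot K'[[x,t]]^\times$. So $\operatorname{Pic}V=0$.

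By Step 3, $\mathcal M|_V$ is a line bundle, hence trivial. Since $\mathcal M$ is reflexive and $(x,v,z)$ has grade two, $\mathcal M$ is free. By faithful flatness, so is $M_{(\mathfrak p,t)}$.

**Step 5: $M$ is principal.** Let $U$ be the punctured spectrum of $R$. On the punctured spectrum of $\widehat S$, both $\operatorname{Pic}$ and $H^1(\mathcal O)$ vanish. So the punctured spectrum of $\widehat R=\widehat S[\varepsilon]/(\varepsilon^2)$ has trivial Picard group. For a line bundle $\mathcal L$ on $U$, flat base change then gives $\Gamma(U,\mathcal L)\otimes\widehat R\cong\widehat R$. Hence $\mathcal L$ is trivial.

By Steps 1 and 4, $M$ is therefore $U$-admissible. Since $\operatorname{depth}R=3$, we have $H^1(U,\mathcal O)=0$, and so $P(U)=0$. By Lemma 2.4(3), $M$ is principal. Thus $R[[t]]$ is a UFD, and so is $R$. ∎

**Remark 6.1.** In [Pa, Proposition 2.1 and Theorem 1.1], the height-two condition is that $\overline{\mathfrak q^2}\subset\mathfrak q$ for all parameter ideals $\mathfrak q$. Corollary 2.3 there relies on the sufficiency of this test and conflicts with Theorem C. The test is not sufficient, because it does not force the completion to be normal.

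To see this, take a local UFD $A$ with completion $T=\mathbb Q[[x,u,v]]/(uv)$. Such a ring exists by Heitmann [H]. Then $A[[t]]$ is not a UFD, by Theorem A or by [Pa, Proposition 3.4] itself.

However, $A$ passes the test. Let $\mathfrak q=(a,b)$ and $z\in\overline{\mathfrak q^2}$. On the two regular branches $T_i$, write $z=a\alpha_i+b\beta_i$ with $\alpha_i,\beta_i\in\overline{\mathfrak qT_i}$, using [LT, Corollary 5.4]. We may assume that $b$ generates $\mathfrak q$ on the common line $\mathbb Q[[x]]$. There $\alpha_2-\alpha_1=b\gamma$ and $\beta_2-\beta_1=-a\gamma$ for some $\gamma\in\mathbb Q[[x]]$. The pairs $(\alpha_1+b\gamma,\beta_1-a\gamma)$ and $(\alpha_2,\beta_2)$ therefore glue. So $z\in\mathfrak qT\cap A=\mathfrak q$.

## 7. Proof of Theorem D

**The counterexample.** Let $A$ be the strict henselization of the ring $R_{\mathfrak p}$ of §6. It is normal of dimension two. Its completion is (3) with $K$ replaced by its separable closure, in which $\beta^2$ is still not a square.

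The computation of Step 4, with $t$ omitted, shows that the punctured spectrum of $\widehat A$ has trivial Picard group. As in Step 5, the same holds for the punctured spectrum of $A$, which is regular. So $A$ is a UFD. Since $\widehat A$ is not normal, $A[[t]]$ is not a UFD by Theorem A(2).

**The G-ring case.** Let $(A,\mathfrak m,k)$ be a strictly henselian local UFD that is a G-ring. Then $\widehat A$ is normal. We use the Ramanujam–Samuel theorem [EGA, 21.14.1], which rests on Weierstrass preparation:

> Let $A\to O$ be a formally smooth local homomorphism with finite residue field extension, where $\widehat A$ is normal. Then a divisorial ideal of $O$ that is principal at $\mathfrak mO$ is principal.

We claim that $E_{\mathfrak n}$ is a UFD whenever $E$ is a smooth $A$-algebra and $\mathfrak n$ is a prime over $\mathfrak m$ with residue field $k$. After shrinking $E$, we may assume that $E$ and $E/\mathfrak mE$ are domains and that $E$ is étale over $A[t_1,\dots,t_d]$. The image of the closed fibre in $\mathbb A^d_k$ contains $D(\Delta)$ for some nonzero polynomial $\Delta$.

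Let $M$ be a divisorial ideal of $E$. Since $M$ is reflexive, there is an exact sequence
$$0\to M\to E^r\to E^s\to Q\to0.$$
Choose $a_1,\dots,a_d\in A$ successively so that $\Delta(\bar a_1,\dots,\bar a_i,t_{i+1},\dots,t_d)\ne0$ and $t_i-a_i$ is a nonzerodivisor on $Q/(t_j-a_j:j<i)Q$. This is possible because $k$ is infinite, and each associated prime contains $t_i-a$ for at most one residue class $\bar a$.

The étale $A$-algebra $E/(t_1-a_1,\dots,t_d-a_d)$ has nonempty closed fibre. Since $A$ is strictly henselian, it has $A$ as a direct factor. This gives an $A$-algebra map $\sigma:E\to A$. The Koszul complex shows that $\operatorname{Tor}^E_i(Q,A)=0$ for $i>0$.

It follows that the displayed sequence stays exact after applying $-\otimes_EA$, and that $Q$ is free at the prime $\ker\sigma$. Thus $M\otimes_EA$ is reflexive of rank one. It is free, because $A$ is a UFD. By Nakayama's lemma, $M$ is principal at $\sigma^{-1}(\mathfrak m)$, hence at $\mathfrak mE$. By the Ramanujam–Samuel theorem, $M_{\mathfrak n}$ is principal. This proves the claim.

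The map $A\to A[[t]]$ is regular. By Popescu's theorem, $A[[t]]$ is therefore a filtered colimit of such local UFDs $E_{\mathfrak n}$. Suppose that an irreducible $f\in A[[t]]$ divides $gh$. This divisibility relation lifts to some $E_{\mathfrak n}$. There $f=f_1f_2$ with $f_1\mid g$ and $f_2\mid h$. One of $f_1,f_2$ becomes a unit in $A[[t]]$, so $f$ divides $g$ or $h$. Hence $A[[t]]$ is a UFD. ∎
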